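\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\vL}{{\bs L}}
\newcommand{\vM}{{\bs M}}
\newcommand{\vA}{{\bs A}}
\newcommand{\vl}{{\bs l}}
\newcommand{\vr}{{\bs r}}
\newcommand{\vc}{{\bs c}}
\newcommand{\vm}{{\bs m}}
\newcommand{\vn}{{\bs n}}
\newcommand{\ve}{{\bs e}}
\newcommand{\vu}{{\bs u}}
\newcommand{\veps}{{\bs\epsilon}}

\begin{document}

\title{Supernomial coefficients and boson--fermion identities\\
for all Takahashi--Suzuki zones}
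\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To a fraction $p/k$ we attach $q$-supernomial coefficients that depend on its
whole continued fraction expansion. With them we extend the boson--fermion
identities of Schilling and Warnaar from the zeroth Takahashi--Suzuki zone to
all zones, which solves a problem posed by these authors. The identities hold
for all non-negative finitization parameters for which the supernomials have
finite support, and they admit a second, independent vector of parameters. The
case $k=2$ proves an identity announced by Berkovich and Dhar. For heights that
are not Takahashi lengths we prove positivity of the bosonic polynomials and
expand them in fermionic sums.
\end{abstract}

\section{Introduction}
Let $(x;q)_j=(x;q)_\infty/(xq^j;q)_\infty$ be the usual $q$-shifted factorial,
let $\Z_+=\{0,1,2,\dots\}$, and for integers $L,j$ put
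\begin{equation}\label{qbin}
\qbin{L}{j}=\frac{(q^{L-j+1};q)_j}{(q;q)_j}\quad(j\geq0),\qquad
\qbin{L}{j}=0\quad(j<0).
\end{equation}
The configuration sums of the Forrester--Baxter models~\cite{FB} are
alternating, or bosonic, sums of these coefficients. They depend on a fraction
$p/k$, two heights $a,b$ and one finitization parameter $L$. Berkovich and
McCoy~\cite{BM} discovered fermionic expressions for them, which were proved
in~\cite{BMS} and, combinatorially, in~\cite{FW}. The summation variables of
these expressions fall into zones, one for each partial quotient of $p/k$. A
single fermionic sum suffices when $a$ and $b$ are Takahashi lengths. Arbitrary
heights were settled by Welsh~\cite{Welsh}.

Schilling and Warnaar~\cite[Theorem 5.1]{SW} replaced $L$ by a vector
$(L_1,\dots,L_N)$, and the $q$-binomials by $q$-supernomial coefficients. Their
theorem requires $a$ and $b$ to be Takahashi lengths, and it requires
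\begin{equation}\label{range}
N<(p-1)/k-1,
\end{equation}
which keeps all the parameters in zone zero. In \cite[Section 6]{SW} they asked
for supernomials that obey the recurrences of every zone, and for the resulting
identities. Some one-parameter identities outside zone zero occur
in~\cite{BMO}. A related count involving all zones, that of the Bethe states of
the XXZ chain, is due to Kirillov and Liskova~\cite{KL}.

In another direction, Berkovich and Paule~\cite{BP} inserted a free linear term
into finite Andrews--Gordon sums (the case $k=2$) and obtained bilinear
identities. Berkovich and Dhar~\cite{BD} have recently stated a version with a
vector of linear terms, and deferred its proof.

Here we construct the required supernomials and remove \eqref{range}. Our main
result, theorem~\ref{thm_main}, is a bilinear identity for every $p/k>2$, in
which each summation variable carries two parameters. It contains the theorem
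of~\cite{SW} and implies the identity of~\cite{BD}. The one-parameter
identities of~\cite{BMS}, on which \cite{SW} relies, are not used in the proof.
We then drop the assumption that the heights are Takahashi lengths.

Our method extends that of Di Francesco and Kedem~\cite{DK1,DK2}. They wrote
fermionic sums as constant terms of ordered products of solutions of the quantum
$Q$-system, realized these solutions by difference operators, and used
polynomiality to discard unwanted terms. In zone zero our operators are, up to
conventions, their A$_1$ operators. The new ingredient is a copy of this system
for each pair of neighbouring Farey fractions, with all copies inside one
quantum torus.

Section~\ref{sec2} introduces the supernomials and determines when they have
finite support. The main theorem and its case $k=2$ occupy section~\ref{sec3}.
Section~\ref{sec4} treats general heights, and section~\ref{sec5} describes
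what remains open.

\section{$q$-Supernomial coefficients of a continued fraction}\label{sec2}
\subsection{Preliminaries}
Fix coprime integers with $0<2k<p$, and write $p/k$ as the continued fraction
$[\nu_0+1,\nu_1,\dots,\nu_{n-1},\nu_n+2]$. For $k=1$ this is to mean $n=0$ and
$p=\nu_0+3$. Put $t_j=\nu_0+\dots+\nu_{j-1}$, $t=t_{n+1}$ and
$\T=\{t_1,\dots,t_n\}$. The elements of $\T$ separate the zones. Any finite set
of positive integers occurs as $\T$, with $t$ as large as we please.

Let $\tau_i=-1$ for $i\in\T$ and $\tau_i=1$ otherwise. For $1\leq i\leq t+1$
let $\epsilon_i=\tau_1\cdots\tau_{i-1}$, and let $\pi(i)$ be the largest element
of $\T\cup\{0\}$ that is less than $i$.

We call $y$ the \emph{length} of $(y,\bar y)\in\Z^2$, and write
$(y,\bar y)\wedge(y',\bar y')=y\bar y'-\bar yy'$. Starting from $v_0=(1,1)$ and
$v_1=(2,1)$, define
\[
w_i=v_{\pi(i)},\qquad d_i=v_i-w_i,\qquad v_{i+1}=v_i+w_i\qquad(1\leq i\leq t+1).
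\]
Then $d_1=(1,0)$ and
\begin{equation}\label{farey}
(d_{i+1},w_{i+1})=\begin{cases}(v_i,w_i)&i\notin\T,\\(w_i,v_i)&i\in\T,\end{cases}
\qquad v_i\wedge w_i=\epsilon_i,\qquad v_{t+2}=P:=(p,p-k).
\end{equation}
The lengths $\kappa_0,\dots,\kappa_{t+1}$ of $v_0,\dots,v_{t+1}$ are the
Takahashi lengths. In the notation of~\cite{SW}, $v_i=(l_{i+1},\bar l_{i+1})$
for $1\leq i\leq t+1$.

Vectors in $\Z^N$, where always $N\leq t+1$, are padded with zeros when
necessary. The unit vectors are $\ve_i$, with $\ve_0=\bs0$, and $\vL_{\leq i}$
consists of the first $i$ entries of $\vL$. We put
$\veps=(\epsilon_1,\dots,\epsilon_{t+1})$ and
\[
\vu_\alpha=\ve_\alpha-\sum_{j\in\T,\ j\geq\alpha}\ve_j\qquad(0\leq\alpha\leq t+1).
\]
The Cartan-type matrix $B$ of size $t+1$ is given, with $m_0=m_{t+2}=0$, by
\[
(B\vm)_i=\begin{cases}-m_{i-1}+2m_i-m_{i+1}&i\notin\T,\\
-m_{i-1}+m_i+m_{i+1}&i\in\T.\end{cases}
\]
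Deleting its last row and column leaves the matrix $B$ of~\cite{BM,SW}.

\begin{definition}
Let $\lambda(\vL)=\sum_iL_i(\ve_i-\ve_{\pi(i)})$. We call $\vL\in\Z^N$ dominant
if all entries $\lambda_i(\vL)$ of this vector are non-negative.
\end{definition}
Equivalently, $\vL\in\Z_+^N$, and for each $j\in\T$ the entry $L_j$ is at least
the sum of the $L_i$ with $\pi(i)=j$. Under \eqref{range} we have $N\leq t_1$,
and then every $\vL\in\Z_+^N$ is dominant.

\subsection{The $q$-supernomials}
\begin{definition}\label{def_S}
Write $w_i=(y_i,\bar y_i)$ and $d_i=(\ell_i,\bar\ell_i)$. For $\vL\in\Z^N$ and
$a\in\frac12\Z$,
\[
S(\vL,a)=\sum_{\substack{j_1,\dots,j_N\geq0\\a_N=a}}\ \prod_{i=1}^N
q^{\phi_i}\qbin{L_i+\tau_ij_{i+1}}{j_i}_{q^{\epsilon_i}},
\]
where $j_{N+1}=0$, $a_0=0$, $a_i=a_{i-1}+y_ij_i-\frac12\ell_iL_i$ and
\[
\phi_i=\epsilon_ij_i^2-\bar y_ij_i(2a_{i-1}+y_ij_i)
+\bar\ell_iL_i\bigl(a_i+\tfrac14\ell_iL_i\bigr).
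\]
\end{definition}
This is a Laurent polynomial in $\omega=q^{1/4}$. For $N\leq t_1$ we have
$w_i=(1,1)$ and $d_i=(i,i-1)$, so that
$\phi_i=a_{i-1}^2-a_i^2+j_i^2-L_i(a_i+iL_i/4)$ and
\[
\sum_i\phi_i=-a^2+\tfrac14\sum_{i,i'}\min(i,i')L_iL_{i'}
+\sum_ij_i(j_i-L_i-\dots-L_N).
\]
In terms of the supernomial $T(\vL,a)$ of~\cite{SW}, this says that
\begin{equation}\label{ST}
S(\vL,a)=q^{a^2/N-a^2}\,T(\vL,a)\qquad(N\leq t_1).
\end{equation}

\subsection{Difference operators}
Let $\K=\mathbb{Q}(\omega)$. For $V=(y,\bar y)$ define operators on $\K((z))$ by
\[
E_Vz^j=\omega^{-\bar y(2j+y)}z^{j+y},\qquad x_V=E_{-V}-E_V .
\]
Then $E_VE_W=\omega^{V\wedge W}E_{V+W}$, and $x_V^{-1}=E_V+E_{3V}+\cdots$ if
$y>0$. We work in the algebra of series in the $E_V$ that have finitely many
terms of length below any given bound. It has an anti-involution $*$ which fixes
each $E_V$ and inverts $\omega$.

For a scalar or a series $f$ in $z$, let $f^*$ be obtained by inverting
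$\omega$. Let $(f,g)$ be the constant term of $f^*g$. A check on monomials gives
$(Zf,g)=(f,Z^*g)$ for every operator $Z$ in our algebra.

A Laurent polynomial is called symmetric or antisymmetric according to its
behaviour under $z\mapsto1/z$. This substitution conjugates $E_V$ into $E_{-V}$,
so $x_V$ maps symmetric polynomials to antisymmetric ones.

\begin{lemma}\label{lem_Q}
Let $v=d+w$, where $d$ and $w$ have positive length and $v\wedge w=\pm1$. Put
$\eta=\omega^{v\wedge w}$, $Q=\eta^{-1}x_w^{-1}x_v$ and
$Q_\pm=\eta^{-1}x_w^{-1}x_{v\pm w}$. Then
\begin{align}
Q&=E_{\pm d}+\eta E_{\mp w}Q_-,\label{Qa}\\
Q_-Q&=\eta^2QQ_-,\qquad QQ_+=\eta^2Q_+Q,\label{Qb}\\
Q^2&=1+\eta^2Q_+Q_-.\label{Qc}
\end{align}
\end{lemma}
\begin{proof}
Multiplying out gives $x_wE_{\pm d}+E_{\mp w}x_d=\eta^{-1}x_v$, which is
\eqref{Qa}. Hence $x_dQ=x_dE_d+x_dE_{-w}x_w^{-1}x_d$ is fixed by $*$. This
means that $\eta^{-1}x_dx_w^{-1}x_v=\eta x_vx_w^{-1}x_d$, which is the first
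relation in \eqref{Qb}. The second is the first for the pair $(v+w,w)$. Finally
\[
Q^2=E_{-d}Q+\eta^3E_wQQ_-,\qquad
\eta^2Q_+Q_-=\eta^2E_{-v}Q_-+\eta^3E_wQQ_-,
\]
and the difference is $E_{-d}(Q-\eta E_{-w}Q_-)=1$.
\end{proof}

Let $Q_i$ and $\eta_i$ belong to the pair $(v_i,w_i)$, and put $Q_0=(Q_1)_-$.
Since $x_{(y,\bar y)}1=\omega^{-y\bar y}(z^{-y}-z^y)$, we have $Q_01=1$. By
\eqref{farey}, $(Q_i)_-=Q_{i-1}^{\tau_{i-1}}$. For $\vL\in\Z^N$ we write
\[
Q^{\vL}=Q_N^{L_N}\cdots Q_2^{L_2}Q_1^{L_1}.
\]

\begin{lemma}\label{lem_gf}
For all $\vL\in\Z^N$ we have $Q^{\vL}1=\sum_aS(\vL,a)z^{2a}$.
\end{lemma}
\begin{proof}
Put $\gamma_{M,j}=\eta^{j(2j-M)}\qbin{M}{j}_{\eta^4}$. We claim that
\begin{equation}\label{power}
Q^M=\sum_{j\geq0}\gamma_{M,j}\,E_{jv-Md}\,Q_-^j\qquad(M\in\Z).
\end{equation}
The series converges, because the shortest vector in its $j$-th term is
$2jw-Md$. Multiply it on the right by $Q$, and use
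$Q_-^jQ=\eta^{2j}(E_{-d}+\eta E_wQ_-)Q_-^j$. The coefficient of
$E_{jv-(M+1)d}Q_-^j$ becomes
$\eta^{3j}\gamma_{M,j}+\eta^{3j-2-M}\gamma_{M,j-1}$, which equals
$\gamma_{M+1,j}$ by the $q$-Pascal rule. As \eqref{power} holds for $M=0$ and
$Q$ is invertible, it holds for all $M$.

Now apply \eqref{power} successively to $Q_N,\dots,Q_1$. The exponent of $Q_i$
at its turn is $M=L_i+\tau_ij_{i+1}$. Write
\[
\eta^{j(2j-M)}E_{jv-Md}=\eta^{4j^2}E_{-Md}E_{2jw}E_{j(d-w)} .
\]
We have $d_{i+1}-w_{i+1}=\tau_id_i$, and $E_{d_1-w_1}$ and $Q_0$ both fix $1$.
So what remains is the product of the operators
$q^{\epsilon_ij_i^2}E_{-L_id_i}E_{2j_iw_i}$, with $i$ decreasing from left to
right. The $i$-th of these sends $z^{2a_{i-1}}$ to $q^{\phi_i}z^{2a_i}$.
\end{proof}

At $\omega=1$ the operators commute, and the lemma gives
\begin{equation}\label{classical}
\sum_aS(\vL,a)\big|_{\omega=1}\,x^{a+\frac12\sum\ell_iL_i}
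=\prod_{i=1}^N(1+x+\dots+x^{\kappa_i-1})^{\lambda_i(\vL)}.
\end{equation}
Thus $S$ is a $q$-analogue of an ordinary supernomial coefficient, and the
deformation depends on the continued fraction.

\subsection{Recurrences, symmetry and support}
The first lemma gives the recurrences asked for in \cite[Section 6]{SW}. The
second explains the role of dominance.

\begin{lemma}\label{lem_rec}
For $\vL\in\Z^{t+1}$ and $1\leq i\leq t$,
\[
S(\vL,a)=S(\vL-2\ve_i,a)+q^{\epsilon_i(2L_i-B_{ii})/4}S(\vL-B\ve_i,a).
\]
\end{lemma}

\begin{lemma}\label{lem_dom}
Let $\vL\in\Z_+^N$. Then $Q^{\vL}1$ is a Laurent polynomial if and only if $\vL$
is dominant. In that case it is symmetric.
\end{lemma}

\begin{proof}[Proof of lemma~\ref{lem_rec}]
By \eqref{Qb} and \eqref{Qc}, $Q^M=Q^{M-2}+\eta^{2M-2}Q_+Q^{M-2}Q_-$. Insert
this into $Q^{\vL}1$, and note that $(Q_i)_+$ equals $Q_{i+1}$ for $i\notin\T$
and $\eta_iQ_{i+1}Q_i$ for $i\in\T$.
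\end{proof}

\begin{proof}[Proof of lemma~\ref{lem_dom}]
Let $\vL$ be dominant, with last non-zero entry $L_i$. Put $\vL'=\vL-\ve_i$ and
$\vL''=\vL'+\tau_{i-1}\ve_{i-1}$. Each of $\lambda(\vL')$ and $\lambda(\vL'')$
has the form $\lambda(\vL)-\ve_i+\ve_j$ with $0\leq j<i$, and
$\lambda_i(\vL)=L_i>0$. So $\vL'$ and $\vL''$ are dominant. By \eqref{Qa} and
\eqref{Qb},
\begin{equation}\label{pascal}
Q^{\vL}1=E_{\pm d_i}Q^{\vL'}1+\eta_i^{2L_i-1}E_{\mp w_i}Q^{\vL''}1
\end{equation}
for both choices of sign. Lexicographic induction on $(L_N,\dots,L_1)$ shows
that $Q^{\vL}1$ is a symmetric Laurent polynomial.

Conversely, suppose that $\lambda_j(\vL)<0$, so that $j\in\T$. Let $h$ be the
largest index with $\pi(h)=j$, and put $g=Q^{\vL_{\leq h}}1$. For $i\leq h$,
$i\neq j$, the length $\kappa_i$ is either less than $\kappa_j$ or coprime to
it. So the product \eqref{classical} for $\vL_{\leq h}$ has poles at the
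primitive $\kappa_j$-th roots of unity. Hence $g$ is non-zero in
$\mathcal M=\K((z))/\K[z,z^{-1}]$.

Regard $\mathcal M$ as a module over the algebra $\A$ spanned by the $E_V$. For
$f\in\mathcal M$, the module $\A f/\A x_Vf$ is a quotient of $\A/\A x_V$. For
primitive $V$ the latter is the direct sum of the two modules $\A/\A(E_V\pm1)$.
Each of these has a basis indexed by $\Z$, on which $E_V$ acts diagonally with
distinct eigenvalues and $E_W$ acts as a weighted shift by $W\wedge V$. They are
therefore simple, and they determine $\pm V$, which we call their direction.

We obtain $g$ from $1$ by applying operators $x_V$, and operators
$x_{v_i}^{-1}$ with $i\leq j$. So $\A g$ has finite length, and its composition
factors have directions $v_i$ with $i\leq j$. We also obtain $g$ from
$Q^{\vL}1$ by applying operators $x_{v_i}^{\pm1}$ with $i\geq h$. If $Q^{\vL}1$
were zero in $\mathcal M$, all composition factors would have directions $v_i$
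with $i\geq h>j$. This would force $g=0$ in $\mathcal M$, a contradiction.
\end{proof}

\section{Boson--fermion identities in all zones}\label{sec3}
\subsection{The identities}
The bosonic side is the Forrester--Baxter sum with $S$ in place of the
$q$-binomial.

\begin{definition}\label{def_X}
For $a\in\Z$, $V=(b,\bar b)\in\Z^2$ and dominant $\vL$,
\begin{align*}
X_{a,V}(\vL;q)=q^{\bar b(b-2a)/4}\sum_{j\in\Z}\Bigl\{
&q^{j(p(p-k)j+p\bar b-(p-k)a)}S\bigl(\vL,\tfrac{b-a}2+pj\bigr)\\
&-q^{(pj+a)((p-k)j+\bar b)}S\bigl(\vL,\tfrac{b+a}2+pj\bigr)\Bigr\}.
\end{align*}
\end{definition}
In particular,
\begin{equation}\label{X0}
X_{a,V}(\bs0)=\omega^{-b\bar b}\delta_{a,b}\qquad(0<a,b<p).
\end{equation}

\begin{definition}\label{def_F}
Let $1\leq h\leq t+1$ and $\vl,\vr\in\Z^h$. Put $A_i=l_i$ if $\epsilon_i=1$, and
$A_i=r_i$ if $\epsilon_i=-1$. Then
\[
F_h(\vl,\vr)=\sum q^{\frac14\vm B\vm-\frac12\vA\vm}\prod_{i=1}^h\qbin{m_i+n_i}{m_i},
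\]
summed over the solutions $\vm,\vn\in\Z^h$ of the $(\vm,\vn)$-system
\begin{equation}\label{mn}
m_h=0,\qquad 2n_i=l_i+r_i-(B\vm)_i\quad(1\leq i\leq h).
\end{equation}
We write $\widetilde F_h$ for the same sum with $\qbin{m_i+n_i}{n_i}$ in place
of $\qbin{m_i+n_i}{m_i}$, and $F_h^+$ for the common part of the two sums in
which $\vm,\vn\in\Z_+^h$.
\end{definition}
In $F_h$ the last factor is $1$, and the last equation only imposes
$m_{h-1}\equiv l_h+r_h\pmod2$. Hence $F_{t+1}(\vu_\alpha,\vu_\beta+\vL)$ is, for
$N\leq t_1$, the fermionic sum of~\cite{SW} without its prefactor. The sums
$F^+$ and $\widetilde F$ are analogues of the $M$- and $N$-sums of~\cite{HKOTY}.

\begin{theorem}\label{thm_main}
Let $0\leq\alpha,\beta\leq t+1$, and let $\vM\in\Z^\alpha$ and $\vL\in\Z^\beta$
be dominant. Then
\begin{equation}\label{main}
F_{t+1}(\vu_\alpha+\vM,\vu_\beta+\vL)=q^{\veps(\vu_\alpha-\vu_\beta)/4}
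\sum_{a=1}^{p-1}X_{a,v_\alpha}(\vM;1/q)\,X_{a,v_\beta}(\vL;q),
\end{equation}
and the left-hand side has finitely many non-zero terms. In particular, if
$v_\alpha=(a,\bar a)$,
\begin{equation}\label{onesided}
F_{t+1}(\vu_\alpha,\vu_\beta+\vL)
=q^{(a\bar a+\veps(\vu_\alpha-\vu_\beta))/4}\,X_{a,v_\beta}(\vL;q).
\end{equation}
\end{theorem}

By \eqref{ST}, the case $N\leq t_1$ of \eqref{onesided} gives
\cite[Theorem 5.1]{SW}. The condition $\vL\in\Z^\beta$ loses nothing. Indeed, if
the last non-zero entry of a dominant $\vL$ is $L_N$ with $N>\beta$, then
$\vu_\beta+\vL=\vu_N+\vL'$, where $\vL'\in\Z^N$ is dominant because
$\lambda(\vL')=\lambda(\vL)+\ve_\beta-\ve_N$. The same applies to $\vM$.

As an example take $p/k=9/4$, for which \eqref{range} admits no positive $N$.
Here $\T=\{1\}$ and $t=3$. For $\vL=(L,0,L)$ the $S(\vL,a)$ deform the
coefficients of $(1+x+x^2+x^3+x^4)^L$. With $\alpha=\beta=3$, equation
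\eqref{onesided} reads
\begin{multline*}
\sum q^{\frac14m_1^2+\frac12(m_2^2-m_2m_3+m_3^2)-\frac12(L+1)m_3}
\qbin{\frac12(L+m_1-m_2)}{m_1}\qbin{\frac12(m_1+m_3)}{m_2}
\qbin{\frac12(L+m_2+2)}{m_3}\\
=\sum_{j\in\Z}\bigl\{q^{j(45j+2)}S(\vL,9j)-q^{(9j+5)(5j+3)}S(\vL,9j+5)\bigr\},
\end{multline*}
where $m_1$, $m_2+L$ and $m_3$ are even. For $L=2$ one finds
$S(\vL,0)=q+2+q^{-1}+q^{-2}$ and $S(\vL,-4)=q^{-10}$, and both sides equal
$q+2+q^{-1}$.

The next three subsections prove the theorem.

\subsection{Fermionic sums as constant terms}
Let $v$ and $w$ have positive length, with $v\wedge w=\epsilon=\pm1$. Put
$s=v+w$, and define $\eta$, $Q$ and $Q_+$ as in lemma~\ref{lem_Q}. The operators
$R=x_s^{-1}x_v=Q_+^{-1}Q$ and $R'=x_s^{-1}x_w=\eta^{-1}Q_+^{-1}$ satisfy
$RR'=\eta^{-2}R'R$, by \eqref{Qb} for the pair $(s,w)$. For $\xi,\zeta\in\Z$ and
$\mu=\xi+\zeta-1$ define
\begin{equation}\label{Omega}
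\Omega_{v,w}(\xi,\zeta)=\eta^{\xi\zeta}x_sR^\xi R'^{\,\zeta}
=\eta^{\xi\mu+\xi-\mu}x_wQ^\xi Q_+^{-\mu}.
\end{equation}
The first form shows that $\Omega_{v,w}(\xi,\zeta)=\Omega_{w,v}(\zeta,\xi)$.

For $V$ of positive length put $\theta_V=\frac12+\sum_{j\geq1}E_{2jV}$, so that
$\theta_Vx_V=\frac12(E_V+E_{-V})$. Then
\begin{equation}\label{xv}
\eta^{-1}x_v=E_{-s}E_w-E_sE_{-w}=x_s(\theta_w-\theta_s)x_w,
\end{equation}
and therefore
\begin{equation}\label{kernels}
\Omega_{v,w}(1,1)=\eta^{-1}x_wx_s^{-1}x_v=x_w(\theta_w-\theta_s)x_w,\qquad
\Omega_{v,w}(0,2)=x_wx_s^{-1}x_w .
\end{equation}

\begin{lemma}\label{lem_step}
Suppose that $d=v-w$ has positive length. For $l,r\in\Z$ and $m=\xi+\zeta-2$,
\[
(Q^*)^l\,\Omega_{v,w}(\xi,\zeta)\,Q^r=\sum_{n\geq0}
\omega^{m(\epsilon(r-l)-2n)}\qbin{m+n}{n}\,\Omega_{d,w}(m+1,\zeta+2n-l-r).
\]
\end{lemma}
\begin{proof}
By \eqref{Qc}, $Q_+^{-1}=\eta^2Q_-(Q^2-1)^{-1}$. Together with \eqref{Qb} and
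the $q$-binomial theorem this gives, for every integer $\mu=m+1$,
\[
Q_+^{-\mu}=\eta^{2\mu^2}Q_-^\mu\,\frac{Q^{-2\mu}}{(Q^{-2};\eta^4)_\mu}
=\eta^{2\mu^2}\sum_{n\geq0}\qbin{m+n}{n}_{\eta^4}Q_-^\mu Q^{-2\mu-2n}.
\]
Insert this in \eqref{Omega}, use $Q^*x_w=\eta^2x_wQ$, and move $Q^{\xi+l}$ to
the right of $Q_-^\mu$. With $\nu=2\mu+2n-\xi-l-r$, the $n$-th term is
\[
\eta^{\mu+m(2\mu-\xi-2l)}\qbin{m+n}{n}_{\eta^4}x_wQ_-^\mu Q^{-\nu}.
\]
On the other hand
$\Omega_{d,w}(\mu,\zeta+2n-l-r)=\eta^{\mu+m\nu}x_wQ_-^\mu Q^{-\nu}$. The ratio
is $\eta^{m(r-l-2n)}\qbin{m+n}{n}_{\eta^4}$. It remains to note that
$q^{-mn/2}\qbin{m+n}{n}$ is invariant under $q\to1/q$.
\end{proof}

Fix $\vl,\vr\in\Z^h$ and put $\vc=\vl+\vr$. Define
\[
Z_i(\xi,\zeta)=\bigl(Q^{\vl_{\leq i}}1,\ \Omega_{v_i,w_i}(\xi,\zeta)\,
Q^{\vr_{\leq i}}1\bigr)\quad(1\leq i\leq h),\qquad
Z_0(\xi,\zeta)=\bigl(1,\Omega_{d_1,w_1}(\xi,\zeta)1\bigr).
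\]
By lemma~\ref{lem_step} and \eqref{farey},
\begin{equation}\label{Zrec}
Z_i(\xi_i,\zeta_i)=\sum_{n_i\geq0}\omega^{m_i(\epsilon_i(r_i-l_i)-2n_i)}
\qbin{m_i+n_i}{n_i}Z_{i-1}(\xi_{i-1},\zeta_{i-1}),
\end{equation}
where $m_i=\xi_i+\zeta_i-2$ and
\begin{equation}\label{xizeta}
(\xi_{i-1},\zeta_{i-1})=\begin{cases}(m_i+1,\ \zeta_i+2n_i-c_i)&i-1\notin\T,\\
(\zeta_i+2n_i-c_i,\ m_i+1)&i-1\in\T.\end{cases}
\end{equation}
Iterating \eqref{Zrec} down to $Z_0$ gives a multiple sum, which we call the
\emph{expansion} of $Z_h(\xi_h,\zeta_h)$. From \eqref{xizeta} we record that
\begin{equation}\label{top}
2(m_i+n_i)=m_{i-1}-1+\xi_i+c_i .
\end{equation}

\begin{lemma}\label{lem_CT}
We have $Z_0(\xi,\zeta)=\delta_{\xi+\zeta,2}$. For all $\vl,\vr\in\Z^h$ the
expansion of $Z_h(1,1)$ is $\widetilde F_h(\vl,\vr)$, so that
\begin{equation}\label{CT}
\widetilde F_h(\vl,\vr)=\bigl(Q^{\vl}1,\ \Omega_{v_h,w_h}(1,1)\,Q^{\vr}1\bigr).
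\end{equation}
\end{lemma}
\begin{proof}
Put $m=\xi+\zeta-2$. By \eqref{Omega}, \eqref{Qb} and $Q_01=1$, the series
$\Omega_{d_1,w_1}(\xi,\zeta)1$ is a multiple of $x_{w_1}Q_1^{-m-1}1$. For $m<0$
this is an antisymmetric Laurent polynomial, and for $m>0$ it is $O(z^m)$. In
both cases the constant term vanishes. For $m=0$ the series equals
$x_{w_1}x_{v_1}^{-1}x_{w_1}1$, whose constant term is
$E_{-w_1}E_{v_1}E_{-w_1}1=E_{(0,-1)}1=1$.

Thus $m_0=0$ in the expansion. By \eqref{xizeta}, $\xi_i-1$ equals $m_{i+1}$ for
$i\notin\T$ and $m_i-m_{i+1}$ for $i\in\T$. So \eqref{top} is the system
\eqref{mn}, and by this system
$\sum_im_i(\epsilon_i(r_i-l_i)-2n_i)=\vm B\vm-2\vA\vm$. The sum is finite,
because \eqref{mn} implies $2\sum\ell_in_i=\sum\ell_ic_i$.
\end{proof}

\subsection{Removing the negative terms}
Call $\vr\in\Z^i$ \emph{$i$-admissible} if $\lambda(\vr)+\ve_{\pi(i)}$ has
non-negative entries, and put $f_i(\vr)=x_{w_i}Q^{\vr}1$.

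An $i$-admissible $\vr$ has $r_i\geq0$, and stays $i$-admissible when $r_i$ is
lowered to any non-negative value. If $r_i=0$, then $\vr$ (for $i-1\notin\T$) or
$\vr+\ve_{i-1}$ (for $i-1\in\T$) is $(i-1)$-admissible. Consequently
$\vr_{\leq j-1}$ is $j$-admissible for all $j\leq i$.

\begin{lemma}\label{lem_adm}
For $0\leq\beta\leq i$ and $\vu=\ve_\beta-\sum_{j\in\T,\,\beta\leq j<i}\ve_j$ we
have
\begin{equation}\label{xu}
x_{w_i}Q^{\vu}=\omega^{-\veps\vu}x_{v_\beta}.
\end{equation}
The $i$-admissible vectors are those of the form $\vu+\vL$, with
$0\leq\beta\leq i$ and $\vL\in\Z^\beta$ dominant. For such a vector,
$f_i(\vu+\vL)=\omega^{-\veps\vu}x_{v_\beta}Q^{\vL}1$ is an antisymmetric Laurent
polynomial.
\end{lemma}
\begin{proof}
The product in \eqref{xu} telescopes, since $x_{v_j}Q_j^{-1}=\eta_jx_{w_j}$.
Likewise $\lambda(\vu)=\ve_\beta-\ve_{\pi(i)}$, so $\vu+\vL$ is $i$-admissible.
Conversely, given an $i$-admissible $\vr$, take for $\beta$ the last non-zero
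position of $\lambda(\vr)+\ve_{\pi(i)}$, or $0$ if there is none. The final
statement follows from $Q^{\vu+\vL}=Q^{\vu}Q^{\vL}$ and lemma~\ref{lem_dom}.
\end{proof}

In the expansion of $Z_h$ we keep track of
\[
W_i=\zeta_i+\lambda_{\pi(i)}(\vc_{\leq i}),
\]
with the convention that $W_i=+\infty$ if $\pi(i)=0$.

\begin{lemma}\label{lem_trunc}
Suppose that $\vl_{\leq h-1}$ and $\vr_{\leq h-1}$ are $h$-admissible, that
$m_h\geq0$ and that $W_h\geq0$.
\begin{enumerate}
\item[(i)] $Z_h(\xi_h,\zeta_h)$ is the sum of those terms of its expansion in
which all $m_i\geq0$.
\item[(ii)] Exactly these non-zero terms remain if, for every $i<h$, we replace
$\qbin{m_i+n_i}{n_i}$ by $\qbin{m_i+n_i}{m_i}$ and let $n_i$ run over $\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show, by downward induction on $1\leq i<h$, that
\begin{equation}\label{inv}
m_j,n_j\geq0\ \text{ for all } j>i\quad\Longrightarrow\quad
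W_i\geq0\ \text{ and }\ \xi_i+c_i\geq0 .
\end{equation}
If $i\notin\T$, then $W_i=W_{i+1}+2n_{i+1}$ and $\xi_i+c_i=m_{i+1}+1+c_i$, where
$c_i\geq0$ by admissibility. If $i\in\T$, then $\xi_i+c_i=W_{i+1}+2n_{i+1}$. If
moreover $\pi(i)>0$, then $W_i=m_{i+1}+1+\lambda_{\pi(i)}(\vc)$, where
$\lambda_{\pi(i)}(\vc)\geq0$ by admissibility since $\pi(i)<\pi(h)$. This proves
\eqref{inv}.

A non-zero term in (ii) has all $m_j\geq0$. If $n_j\geq0$ for $j>i$, then
\eqref{top} and \eqref{inv} give $2(m_i+n_i)\geq-1$. So $m_i+n_i\geq0$, and the
$q$-binomial vanishes unless $n_i\geq0$. This proves (ii).

For (i), group the omitted terms by the largest $i$ with $m_i<0$ and by
$n_{i+1},\dots,n_h$. It suffices to show that $Z_i(\xi_i,\zeta_i)=0$ for each
group. For $i=0$ this is lemma~\ref{lem_CT}. For $i\geq1$ write $Q=Q_i$, and
choose splittings into non-negative integers
\[
\xi_i+c_i=\mu_1+\mu_2,\qquad -m_i-1=\mu_1'+\mu_2'.
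\]
By \eqref{Omega} and \eqref{Qb}, $Z_i(\xi_i,\zeta_i)$ is a multiple of
$(f,x_{w_i}g)=(x_{w_i}f,g)$, where
\[
f=Q_+^{\mu_1'}Q^{\mu_1}Q^{\vl_{\leq i-1}}1,\qquad
g=Q_+^{\mu_2'}Q^{\mu_2}Q^{\vr_{\leq i-1}}1 .
\]
If $\pi(i)=0$, any splittings will do. Otherwise put
$K=\lambda_{\pi(i)}(\vl_{\leq i-1})$ and $K'=\lambda_{\pi(i)}(\vr_{\leq i-1})$.
Both are at least $-1$, and $W_i\geq0$ says that
\[
\mu_1+\mu_1'+\mu_2+\mu_2'\leq K+K'+1.
\]
So one of $K,K'$ is non-negative, and by symmetry we may assume it is $K'$.
Choose the splittings so that $\mu_1+\mu_1'\leq K+1$ and $\mu_2+\mu_2'\leq K'$.

Now pass to a continued fraction in which $\T$ is replaced by
$\T\cap\{1,\dots,i-1\}$. It has the same $Q_1,\dots,Q_i$, and its $Q_{i+1}$ is
$Q_+$. For this continued fraction the exponent vector of $f$ is
$(i+1)$-admissible and that of $g$ is dominant. By lemmas~\ref{lem_adm}
and~\ref{lem_dom}, $x_{w_i}f$ is an antisymmetric and $g$ a symmetric Laurent
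polynomial. Hence $(x_{w_i}f,g)=0$.
\end{proof}

\subsection{Proof of theorem~\ref{thm_main}}
For antisymmetric Laurent polynomials $f,g$ and $V$ of positive length, put
\[
\Theta_V=\sum_{j\in\Z}E_{2jV},\qquad
\langle f,g\rangle_V=-\tfrac12(f,\Theta_Vg)=-(f,\theta_Vg).
\]
The two forms agree because $(f,E_Wg)=(f,E_{-W}g)$. We show by induction on $h$
that, for $h$-admissible $\vl$ and $\vr$, the sum $F_h(\vl,\vr)$ is finite and
\begin{equation}\label{claim}
F_h(\vl,\vr)=\langle f_h(\vl),f_h(\vr)\rangle_{v_{h+1}} .
\end{equation}

Write $v,w,d,s$ for $v_h,w_h,d_h,v_{h+1}$. If $r_h>0$, then $\vr-\ve_h$ is
dominant. Applying \eqref{xv} to the Laurent polynomial $Q^{\vr-\ve_h}1$, and
using $\Theta_sE_{-s}=\Theta_sE_s$, we get
\begin{equation}\label{flip}
\Theta_sf_h(\vr)=-E_s\Theta_sf_h(\vr-\ve_h).
\end{equation}
The same holds for $\vl$. Let $\sigma\in\{0,1\}$ be the parity of $l_h+r_h$, and
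put $f=f_h(\vl_{\leq h-1})$ and $g=f_h(\vr_{\leq h-1})$. The right-hand side of
\eqref{claim} is then $-\frac12(f,(-E_s)^\sigma\Theta_sg)$. The left-hand side
also depends on $l_h$ and $r_h$ only through $\sigma$, which is the parity of
$m_{h-1}$.

We now form $Z_h$ with $l_h=r_h=0$. Lemma~\ref{lem_trunc} applies to $Z_h(0,2)$
and to $Z_h(-1,3)$, since $m_h=0$ and $W_h\geq\zeta_h-2\geq0$. In their
expansions $m_{h-1}=\zeta_h-1+2n_h$, and the equations \eqref{top} for $i<h$ are
those of \eqref{mn}.

Let $\sigma=1$. Then lemma~\ref{lem_trunc} and \eqref{kernels} give
\[
F_h=Z_h(0,2)=(f,x_s^{-1}g)=\tfrac12(f,E_s\Theta_sg),
\]
as required.

Let $\sigma=0$. By lemma~\ref{lem_step} and \eqref{kernels},
\[
\Omega_{v,w}(-1,3)=\Omega_{v,w}(1,1)-\Omega_{d,w}(1,1)=x_w(\theta_v-\theta_s)x_w .
\]
So the terms of $F_h$ with $m_{h-1}\geq2$ add up to
$Z_h(-1,3)=\langle f,g\rangle_s-\langle f,g\rangle_v$. It remains to see that
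the terms with $m_{h-1}=0$ add up to $\langle f,g\rangle_v$. For $h=1$ both
quantities are $1$, as $f=g=\omega^{-1}(z^{-1}-z)$. For $h>1$ these terms form
$F_{h-1}(\vl_{\leq h-1},\vr_{\leq h-1})$. If $h-1\notin\T$, the induction
hypothesis applies directly. If $h-1\in\T$, we apply it after adding $\ve_{h-1}$
to both vectors. This leaves $F_{h-1}$ unchanged, and the two polynomials that
occur are $\eta_{h-1}^{-1}f$ and $\eta_{h-1}^{-1}g$, whose scalar factors cancel
in the pairing. This proves \eqref{claim}.

It remains to evaluate \eqref{claim} for $h=t+1$. Write $\Theta=\Theta_P$, and
let subscripts denote coefficients of powers of $z$. For antisymmetric $f$ and
$g$ we have $\langle f,g\rangle_P=\frac12\sum_{a\in\Z}f_a^*(\Theta g)_a$. If
$E_{2jP}z^a=\omega^ez^{a+2jp}$, then
\[
(\Theta g)_{a+2jp}=\omega^e(\Theta g)_a,\qquad
(E_{-2jP}f)_a=\omega^{-e}f_{a+2jp}.
\]
So the residue class of $a$ modulo $2p$ contributes
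$\frac12(\Theta f)_a^*(\Theta g)_a$. The series $\Theta g$ is antisymmetric and
$E_{2P}z^{-p}=z^p$, so $(\Theta g)_0=(\Theta g)_p=0$. Therefore
\begin{equation}\label{fold}
\langle f,g\rangle_P=\sum_{a=1}^{p-1}(\Theta f)_{-a}^*\,(\Theta g)_{-a}.
\end{equation}

For $V=(b,\bar b)$ and dominant $\vL$, lemmas~\ref{lem_gf} and~\ref{lem_dom}
give
\[
(E_{2jP}E_VQ^{\vL}1)_a=\omega^{\bar b(b-2a)}q^{j(p(p-k)j+p\bar b-(p-k)a)}
S\bigl(\vL,\tfrac{b-a}2+pj\bigr).
\]
Replacing $(j,V)$ by $(-j,-V)$ produces the second term of
definition~\ref{def_X}. Hence
\begin{equation}\label{Xop}
X_{a,V}(\vL)=(\Theta\,x_VQ^{\vL}1)_{-a}.
\end{equation}
Equation \eqref{main} follows from \eqref{claim}, \eqref{fold}, \eqref{Xop} and
lemma~\ref{lem_adm}. Equation \eqref{onesided} then follows from \eqref{X0}.
\qed

\subsection{The case $k=2$}
Let $T^{-1}$ be the $\nu\times\nu$ matrix with entries $\min(i,j)$. For
$\vc,\vM\in\Z^\nu$ put
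\[
H(\vc,\vM;q)=\sum q^{\vn T^{-1}(\vn-\vM)}\prod_{i=1}^\nu\qbin{m_i+n_i}{n_i},
\]
summed over $\vm,\vn\in\Z_+^\nu$ with $\vm=T^{-1}(\vc-2\vn)$. The polynomials
\[
G_s(\vL;q)=H(\vL+\ve_{s-1}-\ve_\nu,\ \ve_{s-1}-\ve_\nu;q)\qquad(1\leq s\leq\nu+1)
\]
are the finite Andrews--Gordon sums of~\cite{SW}. The following identity is
stated without proof in \cite[eq.~(3.3)]{BD}.

\begin{corollary}
For $\vL,\vM\in\Z_+^\nu$,
\[
H(\vL+\vM,\vM;q)=\sum_{s=1}^{\nu+1}G_s(\vM;1/q)\,G_s(\vL;q).
\]
\end{corollary}
\begin{proof}
Take $p=2\nu+3$ and $k=2$, so that $t=\nu$, $\T=\{\nu\}$ and
$\vu_{s-1}=\ve_{s-1}-\ve_\nu$. For $\vl,\vr\in\Z^\nu$ put
$F(\vl,\vr)=F_{\nu+1}(\vl,\vr)+F_{\nu+1}(\vl,\vr+\ve_{\nu+1})$, which removes
the parity condition on $m_\nu$.

For $\vr\in\Z_+^\nu$ and $\sigma=0,1$, the vector $\vr+\sigma\ve_{\nu+1}$ is
$(\nu+1)$-admissible. Put $g^\sigma=\Theta f_{\nu+1}(\vr+\sigma\ve_{\nu+1})$ and
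$g(\vr,s)=(g^0+g^1)_{-s}$. By \eqref{flip} and antisymmetry,
$g^{1-\sigma}_{s-p}$ is $g^\sigma_{-s}$ times a power of $\omega$ that depends
only on $s$. Combining the terms $a=s$ and $a=p-s$ of \eqref{fold}, we obtain
from \eqref{claim} that $F(\vM,\vL)=\sum_{s=1}^{\nu+1}g(\vM,s)^*g(\vL,s)$. By
\eqref{claim}, \eqref{fold} and \eqref{X0}, $F(\vu_{s-1},\vr)$ is $g(\vr,s)$
times a power of $\omega$ that depends only on $s$. Hence
\[
F(\vM,\vL)=\sum_{s=1}^{\nu+1}F(\vu_{s-1},\vM)^*\,F(\vu_{s-1},\vL).
\]
In each of these sums \eqref{mn} gives $2(m_i+n_i)\geq-1$, so only terms with
$n_i\geq0$ occur. Eliminating $\vm$ from the exponent gives
\[
F(\vl,\vr)^*=q^{(\vl T^{-1}\vl-\vr T^{-1}\vr)/4}H(\vl+\vr,\vl;q).
\]
When this is substituted, the prefactors cancel.
\end{proof}

\section{General heights}\label{sec4}
\subsection{Christoffel paths}
From now on $a$ is any integer with $0<a<p$, and $1\leq N\leq t+1$. The second
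height is subject to the following condition.

\begin{definition}
The point $V=(b,\bar b)$ is $N$-regular if $0<b<p$ and
$|V\wedge P|<|d_N\wedge P|$.
\end{definition}

Fix such a $V$, and let $\varphi(C)=\pm C\wedge P$, with the sign for which
$\varphi(V)>0$. By \eqref{farey}, $P$ is a combination of $v_i$ and $w_i$ with
positive coefficients. So $\varphi(v_i)$ and $\varphi(w_i)$ have opposite signs,
and
\[
D_i:=|\varphi(d_i)|=|\varphi(v_i)|+|\varphi(w_i)|
\]
decreases with $i$. In particular $v_\beta$ is $N$-regular for
$N\leq\beta\leq t+1$.

The strip $0\leq\varphi<D_i$ contains exactly one lattice point on each lattice
line parallel to $d_i$. From each of these points, exactly one of the steps
$v_i,w_i$ leads to the next. Let $\Gamma_i$ be the part of the resulting path
that runs from $0$ to $P$; it is a Christoffel path. The path $\Gamma_{t+1}$ has
two steps. Since the strips are nested, $\Gamma_i$ arises from $\Gamma_{i+1}$ by
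splitting every step $v_{i+1}$ into $v_i$ and $w_i$. The point $V$ is an
interior vertex of $\Gamma_i$ for $i\leq N$.

\subsection{Positivity}
\begin{theorem}\label{thm_pos}
Let $0<a<p$, let $V$ be $N$-regular and let $\vL\in\Z^N$ be dominant. Then
$X_{a,V}(\vL)$ has non-negative integer coefficients.
\end{theorem}
\begin{proof}
We use the induction and the notation of lemma~\ref{lem_dom}. The case
$\vL=\bs0$ is \eqref{X0}. In $x_VQ^{\vL}1=E_{-V}Q^{\vL}1-E_VQ^{\vL}1$ apply
\eqref{pascal}, with opposite signs in the two terms. By \eqref{Xop},
\begin{equation}\label{walk}
X_{a,V}(\vL)=\omega^{\pm V\wedge d_i}X_{a,V\pm d_i}(\vL')
+\omega^{\epsilon_i(2L_i-1)\mp V\wedge w_i}X_{a,V\mp w_i}(\vL'').
\end{equation}
Take the upper signs if $\varphi(w_i)>0$, and the lower signs otherwise. Both
moves then lower $\varphi$, by at most $D_i$, so both new points satisfy
$|\varphi|<D_i$.

In the first case $\Gamma_i$ begins with $w_i$ and ends with $v_i$. So $V+d_i$
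and $V-w_i$ have length strictly between $0$ and $p$, except that $V-w_i$ may be
$0$. In the second case $\Gamma_i$ begins with $v_i$ and ends with $w_i$. The
same then holds for $V-d_i$ and $V+w_i$, except that $V+w_i$ may be $P$. Thus
each new point is $i$-regular or equals $0$ or $P$. Since
$X_{a,0}=X_{a,P}=0$ by \eqref{Xop}, the induction is complete.
\end{proof}
Iterating \eqref{walk} exhibits $X_{a,V}(\vL)$ as a generating function of
weighted walks from height $b$ to height $a$ inside $\{1,\dots,p-1\}$.

\subsection{Fermionic expansion}
The chains below play the part of Welsh's Takahashi trees~\cite{Welsh}, and the
differences $\vu_i-\vu_j$ are the vectors from which he builds his fermionic
forms.

Put $N'=\min(N,t_1+1)$. The \emph{level} $h(C)$ of an interior vertex $C$ of
$\Gamma_{N'}$ is the largest $i$ with $C\in\Gamma_i$. Its \emph{parents} are its
two neighbours on $\Gamma_{h(C)}$. Each parent has higher level or is $0$ or
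$P$.

If $\Gamma_{N'}$ has a vertex of length $a$, call it $U=(a,\bar a)$. Otherwise
let $U=(a,\bar a)$ with $\bar a\in\Z$ arbitrary. In that case give $U$ level
$0$, and take as its parents the two consecutive vertices of $\Gamma_{N'}$ whose
lengths enclose $a$.

A \emph{chain} is a sequence $C_0\to C_1\to\dots\to C_e$, $e\geq0$, that avoids
$0$ and $P$ and in which each point is a parent of the previous one. Consider a
link $C\to C'$. Let $C''$ be the other parent of $C$, and let $Y=\pm(C-C'')$
have positive length. There are indices $i<j$ such that
\[
C'-C''=\pm v_j,\qquad Y\text{ has the same length as }v_i .
\]
Indeed, for $h=h(C)\geq1$ we have $j=h+1$ and $Y=v_i$ with $i\in\{h,\pi(h)\}$.
For $h(C)=0$ we have $j\in\{N',\pi(N')\}$, and $i$ exists because $\kappa_i=i+1$
for $i\leq t_1+1$. For a chain $\gamma$ we define, summing over its links,
\[
\vu(\gamma)=\sum(\vu_i-\vu_j),\qquad
\delta(\gamma)=\veps\vu(\gamma)+\sum\bigl(C''\wedge(C'-C)+Y\wedge v_i\bigr).
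\]

\begin{theorem}\label{thm_all}
Let $0<a<p$, let $V$ be $N$-regular and let $\vL\in\Z^N$ be dominant. Then
\begin{equation}\label{all}
q^{a\bar a/4}X_{a,V}(\vL)=\sum_{\gamma,\gamma'}
q^{(\delta(\gamma')-\delta(\gamma))/4}\,
\widetilde F_{h(C)}\bigl(\vu(\gamma),\vu(\gamma')+\vL\bigr),
\end{equation}
summed over all pairs of chains, $\gamma$ from $U$ and $\gamma'$ from $V$, that
end at a common point $C$. If $N\leq t_1+1$, or if $U\in\Gamma_N$, then every
$\widetilde F$ may be replaced by the manifestly positive sum $F^+$.
\end{theorem}
\begin{proof}
For a point $C$ with parents $C'$ and $C''$, put
$\rho(C,C')=\omega^{C''\wedge(C'-C)}x_{C'-C''}^{-1}x_{C-C''}$. Then
\begin{equation}\label{interp}
E_{\pm C}=E_{\pm C'}\,\rho(C,C')+E_{\pm C''}\,\rho(C,C'').
\end{equation}
To see this, note that the two operators
$E_{\mp C''}(E_{\pm C}-E_{\pm C'}\rho)$ differ by
$\omega^{-C''\wedge C}x_{C-C''}-\omega^{-C''\wedge C'}x_{C'-C''}\rho$. This
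vanishes exactly when $\rho=\rho(C,C')$. So \eqref{interp} holds for some second
coefficient that is independent of the sign. The same computation with $C'$ and
$C''$ exchanged identifies that coefficient.

Put $x_C^+=\frac12(E_C+E_{-C})$. For $C,J\in\Gamma_{N'}\cup\{U\}$ define the
Green's function
\[
G(C,J)=-x_C\theta_Px_J+\begin{cases}x_Cx_J^+&\text{if $C$ is not longer than $J$},\\
x_C^+x_J&\text{if $C$ is not shorter than $J$}.\end{cases}
\]
Then $G(C,J)^*=G(J,C)$, and $G$ vanishes if either argument is $0$ or $P$. Let
$h(C)\geq h(J)$ and $h(C)\geq1$. We claim that, with $h=h(C)$ and with $J'$
running over the parents of $J$,
\begin{equation}\label{green}
G(C,J)=\sum_{J'}G(C,J')\rho(J,J')+\delta_{C,J}\,\Omega_{v_h,w_h}(1,1).
\end{equation}
If $C\neq J$, then $J$ and both its parents lie weakly on one side of $C$, and
\eqref{green} follows from \eqref{interp}. If $C=J$, write the parents as
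$J'=J-Y$ and $J+Y'$, where $\{Y,Y'\}=\{v_h,w_h\}$. The first formula for $G$
fails only at $J'$. By \eqref{interp} the resulting discrepancy is
\[
(x_Jx_{J'}^+-x_J^+x_{J'})\rho(J,J')=\omega^{J\wedge Y}x_Y\rho(J,J')
=\omega^{Y\wedge Y'}x_Yx_{Y+Y'}^{-1}x_{Y'}=\Omega_{Y,Y'}(1,1).
\]
This proves \eqref{green}.

For a chain put $\rho(\gamma)=\rho(C_{e-1},C_e)\cdots\rho(C_0,C_1)$. Repeated
use of \eqref{green} and its adjoint, always on a point of lowest level, yields
\begin{equation}\label{greensum}
G(U,V)=\sum_{\gamma,\gamma'}\rho(\gamma)^*\,
\Omega_{v_{h(C)},w_{h(C)}}(1,1)\,\rho(\gamma').
\end{equation}

By \eqref{xu}, $x_{v_j}^{-1}x_{v_i}=\omega^{\veps(\vu_i-\vu_j)}Q^{\vu_i-\vu_j}$
for $i<j$. For a link leaving level $h\geq1$, the vector $\vu_i-\vu_j$ is
$-\ve_{h+1}$ or $\tau_h\ve_h-\ve_{h+1}$. For a link leaving level $0$ it lies in
$\Z^{N'}$, and $x_Y1=\omega^{Y\wedge v_i}x_{v_i}1$. Levels increase along a
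chain and $h(V)\geq N$, so all products are already in order:
\[
\rho(\gamma)1=\omega^{\delta(\gamma)}Q^{\vu(\gamma)}1,\qquad
\rho(\gamma')Q^{\vL}=\omega^{\delta(\gamma')}Q^{\vu(\gamma')+\vL}.
\]
Apply \eqref{greensum} to $Q^{\vL}1$ and take the constant term. By \eqref{CT}
the right-hand side becomes that of \eqref{all}. On the left, the term involving
$x^+$ gives an antisymmetric Laurent polynomial and drops out. What remains is
$\langle x_U1,x_VQ^{\vL}1\rangle_P$, which equals
$\omega^{a\bar a}X_{a,V}(\vL)$ by \eqref{fold}, \eqref{Xop} and \eqref{X0}.
This proves \eqref{all}.

Now suppose that $N\leq t_1+1$ or $U\in\Gamma_N$. Then every link leaves a level
at least $N$, except possibly for one link leaving level $0$, in which case
$N'=N$. Fix $\gamma$ and $\gamma'$, put $h=h(C)$, and consider the expansion of
$Z_h(1,1)$. For $N\leq i\leq h$, let $g_i$ links leave level $i$, and let $g_i'$
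of them contribute $\tau_i\ve_i$. Then $g_h=0$, and $c_i=\tau_ig_i'-g_{i-1}$ for
$i>N$. Put $\xi_i'=\xi_i+\tau_ig_i'$ and $\zeta_i'=\zeta_i-\tau_ig_i'$. By
\eqref{xizeta},
\[
\{\xi_{i-1}',\zeta_{i-1}'\}=\{m_i+1+g_{i-1}',\ \zeta_i'+2n_i+g_{i-1}-g_{i-1}'\}
\qquad(i>N).
\]
By downward induction $\xi_i',\zeta_i'\geq1$, and hence $m_i\geq0$, for all
$i\geq N$.

It remains to apply lemma~\ref{lem_trunc}(i) to each $Z_N(\xi_N,\zeta_N)$ that
occurs. Let $\vu^0$ be the contribution of the link leaving level $0$, or $\bs0$
if there is no such link. If it is non-zero, then $\lambda(\vu^0)=\ve_i-\ve_j$
with $i<j$ and $j\in\{N,\pi(N)\}$. So $\vl_{\leq N-1}=\vu^0_{\leq N-1}$ is
$N$-admissible, and so is $\vr_{\leq N-1}=\vL_{\leq N-1}$. Finally, if
$\pi(N)>0$, then
$W_N=\zeta_N'+\lambda_{\pi(N)}(\vu^0+\vL)\geq1-1=0$.
\end{proof}

\subsection{$q$-Series limits}
Assume \eqref{range}, so that \eqref{all} holds with $F^+$, and let
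$L_N\to\infty$ with fixed parity. The exponents in $F^+$ do not involve $L_N$.
The form $\vm B\vm$ is positive definite, since the symmetric part of $B$ is a
direct sum of tadpole and type A Cartan matrices. On the right of \eqref{all}
the limit therefore amounts to replacing the $N$-th $q$-binomial by
$1/(q;q)_{m_N}$ and dropping the condition $n_N\geq0$.

By \eqref{ST}, the limit of the left-hand side is the one computed in
\cite[Lemma 5.1]{SW}, whose proof does not use that the heights are Takahashi
lengths. Up to a power of $q$, it is the generalized A$_1^{(1)}$ branching
function $\hat\chi^{(p-kN,p;N)}$ of that paper, with labels
$r=b-N(b-\bar b)=d_N\wedge V$ and $a$. Now $d_N\wedge V$ increases by one at
each step of $\Gamma_N$. We thus obtain manifestly positive fermionic forms for
all labels $0<r<p-kN$ and $0<a<p$. For $N=1$, forms for all labels are due to
Welsh~\cite{Welsh}. For $N\geq2$ and $k>1$, the forms in~\cite{BMSW,SW} concern
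labels that come from Takahashi lengths.

\section{Discussion}\label{sec5}
Dominance cannot simply be omitted from theorem~\ref{thm_main}. By
lemma~\ref{lem_dom}, the supernomials have infinite support for every other
$\vL\in\Z_+^N$, and the fermionic sum need not terminate either. For example,
take $p/k=8/3$, $\alpha=\beta=2$, $\vM=\bs0$ and $\vL=(0,2)$. Then every
$(m_1,m_2)=(2j,2j+2)$ with $j\geq0$ gives a non-zero term. For arbitrary integer
vectors the substitute is \eqref{CT}. By \eqref{kernels} and
lemma~\ref{lem_gf}, it writes $\widetilde F_h$ as a finite bilinear expression
in supernomials.

Theorem~\ref{thm_all} leaves one case less explicit than the others. If
$N>t_1+1$ and $a$ is not the length of a vertex of $\Gamma_N$, the sums in
\eqref{all} may contain negative terms. Their total has non-negative
coefficients by theorem~\ref{thm_pos}. However, outside the cases covered by
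\eqref{onesided}, we have not found a manifestly positive fermionic form for it.
Neither theorem of section~\ref{sec4} covers points $V$ that are not regular.

Finally, in zone zero the supernomials tend to string functions of
A$_1^{(1)}$~\cite{SW}. It would be interesting to identify the series that arise
when parameters in the higher zones tend to infinity.

\end{document}
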